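\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand*{\Cst}{\textup{C}^*}
\newcommand*{\Hi}{\mathcal H}
\newcommand*{\Ki}{\mathcal K}
\newcommand*{\Li}{\mathcal L}
\newcommand*{\Bound}{\mathbb B}
\newcommand*{\Comp}{\mathbb K}
\newcommand*{\U}{\mathcal U}
\newcommand*{\Sl}{\mathcal S}
\newcommand*{\D}{\mathcal D}
\newcommand*{\hD}{\widehat{\mathcal D}}
\newcommand*{\hW}{\widehat W}
\newcommand*{\WD}{\widehat{\mathbb W}^{\mathcal D}}
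\newcommand*{\tT}{\widetilde T}
\newcommand*{\Id}{\mathrm{id}}
\newcommand*{\tr}{\mathsf T}
\newcommand*{\ima}{\mathrm i}
\newcommand*{\Dom}{\operatorname{Dom}}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}

\begin{document}

\title[The Drinfeld double via a twisted pentagon equation]
{The Drinfeld double of \(\Cst\)-quantum groups via a twisted pentagon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Roy's theorem that the generalised quantum codouble is a \(\Cst\)-quantum group whose dual is the generalised Drinfeld double. The proof rests on one observation: a manageable unitary that solves the pentagon equation up to a defect becomes a modular multiplicative unitary when it is multiplied by the adjoint of its partial transpose.
\end{abstract}

\maketitle

\section{Introduction}

Drinfeld's double~\cite{Dr} combines a Hopf algebra and its dual into a new Hopf algebra. Operator algebraic versions were obtained by Podle\'s and Woronowicz for compact quantum groups~\cite{PW}, and by Baaj and Skandalis for regular multiplicative unitaries~\cite[Section~8]{BS}. For quantum groups with Haar weights they are due to Yamanouchi~\cite{Ya}, Masuda, Nakagami and Woronowicz~\cite[Section~8]{MNW}, and Baaj and Vaes~\cite{BV}. The last of these works allows two quantum groups linked by a bicharacter.

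Roy~\cite{Roy} removed both regularity and Haar weights from the hypotheses. Given \(\Cst\)-quantum groups \((A,\Delta_A)\), \((B,\Delta_B)\) and a bicharacter \(V\in\U(\hat A\otimes\hat B)\), he twists the product comultiplication on \(\hat B\otimes\hat A\) by~\(V\). He proves that the result is generated by a modular multiplicative unitary and computes its dual. For the ordinary codouble he also reports unpublished work of Woronowicz, which we have not seen. Roy's proof develops Heisenberg, anti-Heisenberg and Drinfeld pairs, and derives the pentagon equation from six commutation relations among four representations. Modularity, the slices of an operator with eight legs, and the cancellation laws are then treated by separate computations.

We prove the same theorem, for the same multiplicative unitary, by a shorter route. The twisted comultiplication is implemented by an obvious unitary~\(T\), namely the product multiplicative unitary multiplied by~\(V\). It satisfies the pentagon equation up to a defect:
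\[
 T_{23}T_{12}T_{23}^*=T_{12}T_{13}\,\Omega_{23}^*.
\]
Let \(\tT\) be the partial transpose from the definition of manageability. Transposing the first leg of this equation and taking adjoints gives
\[
 T_{23}\tT^*_{12}T_{23}^*=\Omega_{23}\,\tT^*_{12}\tT^*_{13}.
\]
The two defects cancel in the product \(T_{24}\tT^*_{14}\), which is therefore multiplicative. Its partial transpose is \(\tT_{24}T^*_{14}\), so it is also modular. Its slices and its comultiplication are read off from the factor~\(T\). No theory of Heisenberg or Drinfeld pairs is needed, and the Drinfeld commutation relation and the cancellation laws come out as consequences.

Several ingredients have earlier sources. The multiplicative unitary of the codouble is Roy's. His construction of a Drinfeld pair from a Heisenberg pair and its conjugate, which builds on~\cite{MRW2}, is the closest precursor of the cancellation above. Both echo the classical fact that a projective representation tensored with its conjugate is a representation. The view of the double as a cocycle twist is well known for Hopf algebras~\cite{DT}. In the presence of Haar weights, De Commer~\cite{DC} treats all unitary \(2\)-cocycles by modular theory. For \(\Omega=1\), the transposed pentagon equation appears in~\cite[Section~4]{SW1}, and the enlargement of a multiplicative unitary by a representation appears in~\cite[Section~2]{MR}. What we add is Theorem~\ref{the:correction} and the deduction of Roy's theorem from it.

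The article is organised as follows. Section~\ref{sec:prelim} states the general results that we use, all of which are also used in~\cite{Roy}. Section~\ref{sec:twisted} deals with the twisted pentagon equation, and Section~\ref{sec:double} with the codouble and its dual.

\section{Preliminaries}
\label{sec:prelim}

We work with separable Hilbert spaces and \(\Cst\)-algebras, minimal tensor products, and nondegenerate morphisms and representations. The group of unitary multipliers of~\(A\) is \(\U(A)\), and \(E\cdot F\) is the closed linear span of the products \(ef\) with \(e\in E\), \(f\in F\). We use leg numbering. Square brackets group the legs in consecutive pairs, so that \(Y_{[13]}=Y_{1256}\).

Inner products are linear in the second variable, and \(\omega_{x,z}(m)\defeq(x\mid m\mid z)\). The transpose of \(m\in\Bound(\Hi)\) is the operator \(m^\tr\bar x\defeq\overline{m^*x}\) on the conjugate space~\(\overline\Hi\). A \emph{strictly positive} operator~\(Q\) is a positive self-adjoint operator with trivial kernel. To commute with~\(Q\) means to commute with all~\(Q^{\ima t}\).

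For \(Y\in\Bound(\Hi\otimes\Ki)\), let \(\Sl(Y)\) be the closed linear span of the slices \((\omega\otimes\Id)Y\), \(\omega\in\Bound(\Hi)_*\). Product functionals are total in the predual of a tensor product, so
\begin{equation}
 \label{eq:slice_product}
 \Sl(Y_{23}Z_{13})=\Sl(Y)\cdot\Sl(Z),
\end{equation}
where the first two legs are sliced on the left. If \(C\subseteq\Bound(\Ki)\) is a nondegenerate \(\Cst\)-algebra and \(Z\in\U(\Comp(\Hi)\otimes C)\), then
\begin{equation}
 \label{eq:slice_absorb}
 \Sl(YZ)\cdot C=\Sl(Y)\cdot C
 \qquad\text{and}\qquad
 C\cdot\Sl(Z)=C.
\end{equation}
Indeed, \(\Sl(Y)\cdot C\) is the closed span of the slices of \(Y(\Comp(\Hi)\otimes C)\), and \(\Comp(\Hi)\otimes C\) absorbs~\(Z\). The second identity is the mirror image of the case \(Y=1\).

\subsection{Modular multiplicative unitaries}

\begin{definition}
Let \(Q\) be strictly positive on~\(\Ki\). A \emph{\(Q\)-transpose} of \(Y\in\Bound(\Hi\otimes\Ki)\) is an operator \(\widetilde Y\in\Bound(\overline\Hi\otimes\Ki)\) such that
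\begin{equation}
 \label{eq:transpose}
 (x\otimes u\mid Y\mid z\otimes y)
 =(\bar z\otimes Qu\mid\widetilde Y\mid\bar x\otimes Q^{-1}y)
\end{equation}
for all \(x,z\in\Hi\), \(u\in\Dom(Q)\) and \(y\in\Dom(Q^{-1})\).
\end{definition}

It is unique if it exists, because \(Q\) and \(Q^{-1}\) have dense range.

\begin{definition}[\cite{BS,Wo,SW1}]
A unitary \(W\) on \(\Hi\otimes\Hi\) is \emph{multiplicative} if \(W_{23}W_{12}W_{23}^*=W_{12}W_{13}\). It is \emph{modular} if, in addition, there are strictly positive operators \(\hat Q\), \(Q\) such that \(W\) commutes with \(\hat Q\otimes Q\) and has a unitary \(Q\)-transpose. It is \emph{manageable} if this holds with \(\hat Q=Q\).
\end{definition}

\begin{theorem}[{\cite[Proposition~2.2, Theorem~2.3 and Section~4]{SW1}}]
\label{the:SW}
Let \(W\) be a modular multiplicative unitary. Put \(A\defeq\Sl(W)\), and let \(\hat A\) be the closed span of the slices \((\Id\otimes\omega)W\).
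\begin{enumerate}
\item \(A\) and \(\hat A\) are nondegenerate \(\Cst\)-subalgebras of \(\Bound(\Hi)\), and \(W\in\U(\hat A\otimes A)\).
\item \(\Delta_A(a)\defeq W(a\otimes1)W^*\) is a coassociative morphism from \(A\) to \(A\otimes A\) that satisfies the cancellation laws.
\item \(\hW\defeq W_{21}^*\) is a modular multiplicative unitary, with the roles of \(Q\) and \(\hat Q\) exchanged.
\item\label{it:antipode} The scaling group of~\(A\) is \(\tau^A_t(a)=Q^{2\ima t}aQ^{-2\ima t}\). The unitary antipode~\(R_A\) is an involutive \(^*\)-anti-automorphism of~\(A\) with \(\widetilde W^*=(\tr\otimes R_A)W\).
\end{enumerate}
\end{theorem}

A pair isomorphic to \((A,\Delta_A)\) is called a \emph{\(\Cst\)-quantum group generated by}~\(W\). Its \emph{dual} \((\hat A,\hat\Delta_A)\) is generated by~\(\hW\). Its \emph{reduced bicharacter}~\(W^A\) is \(W\) viewed in \(\U(\hat A\otimes A)\), and \(\hW^A\in\U(A\otimes\hat A)\) is that of the dual. The pentagon equation gives
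\begin{equation}
 \label{eq:characters}
 (\Id\otimes\Delta_A)W^A=W^A_{12}W^A_{13},\qquad
 (\hat\Delta_A\otimes\Id)W^A=W^A_{23}W^A_{13},
\end{equation}
and likewise for the dual. Up to isomorphism, the dual and the reduced bicharacter depend only on \((A,\Delta_A)\) by \cite[Theorem~5]{SW2}. The generating unitary can always be chosen manageable \cite[Section~3]{SW1}.

\subsection{Bicharacters}

Let \((A,\Delta_A)\) and \((B,\Delta_B)\) be generated by manageable multiplicative unitaries on \(\Hi\) and~\(\Ki\), with operators \(Q_A\) and~\(Q_B\). We regard \(A,\hat A\) as acting on~\(\Hi\) and \(B,\hat B\) as acting on~\(\Ki\).

A \emph{bicharacter} is a unitary \(V\in\U(\hat A\otimes\hat B)\) with \((\hat\Delta_A\otimes\Id)V=V_{23}V_{13}\) and \((\Id\otimes\hat\Delta_B)V=V_{12}V_{13}\). As operator identities, these conditions read
\begin{alignat}{2}
 \label{eq:V_A}
 \hW^A_{12}V_{13}&=V_{23}V_{13}\hW^A_{12}&\qquad&\text{on }\Hi\otimes\Hi\otimes\Ki,\\
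 \label{eq:V_B}
 \hW^B_{23}V_{12}&=V_{12}V_{13}\hW^B_{23}&&\text{on }\Hi\otimes\Ki\otimes\Ki.
\end{alignat}

\begin{proposition}[{\cite[Proposition~3.10]{MRW1}}]
\label{pro:invariance}
Every bicharacter \(V\in\U(\hat A\otimes\hat B)\) satisfies \((R_{\hat A}\otimes R_{\hat B})V=V\) and \((\tau^{\hat A}_t\otimes\tau^{\hat B}_t)V=V\) for all \(t\in\mathbb R\).
\end{proposition}

Thus \(V\) commutes with \(Q_A\otimes Q_B\). Since \(\hW^A\) is itself a bicharacter, we also have \((R_A\otimes R_{\hat A})\hW^A=\hW^A\).

\section{The twisted pentagon equation}
\label{sec:twisted}

\subsection{Rules for partial transposes}

Slicing the second or the first leg turns~\eqref{eq:transpose} into either of the equivalent conditions
\begin{align}
 \label{eq:transpose_2}
 \bigl((\Id\otimes\omega_{u,y})Y\bigr)^\tr
 &=(\Id\otimes\omega_{Qu,Q^{-1}y})\widetilde Y,\\
 \label{eq:transpose_1}
 \bigl((\omega_{x,z}\otimes\Id)Y\bigr)\,Q
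 &\subseteq Q\,\bigl((\omega_{\bar z,\bar x}\otimes\Id)\widetilde Y\bigr).
\end{align}
By continuity, it is enough to check them for \(x,z\) in a total set and for \(u,y\) in cores of \(Q\) and \(Q^{-1}\), respectively.

\begin{lemma}
\label{lem:rules}
Let \(Y\in\Bound(\Hi\otimes\Ki)\) have the \(Q\)-transpose~\(\widetilde Y\).
\begin{enumerate}
\item\label{it:outer} If \(e,f\in\Bound(\Hi)\), and \(g,h\in\Bound(\Ki)\) commute with~\(Q\), then \((e\otimes g)Y(f\otimes h)\) has the \(Q\)-transpose \((f^\tr\otimes g)\widetilde Y(e^\tr\otimes h)\).
\item\label{it:adjoint} \(\widetilde Y^*\) has the \(Q\)-transpose \(Y^*\).
\item\label{it:first} If \(Z\in\Bound(\Hi\otimes\Ki')\) has a \(Q'\)-transpose, then \(Y_{12}Z_{13}\) has the \((Q\otimes Q')\)-transpose \(\widetilde Z_{13}\widetilde Y_{12}\).
\item\label{it:second} If \(Z\in\Bound(\Hi'\otimes\Ki)\) has a \(Q\)-transpose, then \(Y_{23}Z_{13}\), viewed on \((\Hi'\otimes\Hi)\otimes\Ki\), has the \(Q\)-transpose \(\widetilde Y_{23}\widetilde Z_{13}\).
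\end{enumerate}
\end{lemma}

\begin{proof}
For~\ref{it:outer}, replace \(x,u,z,y\) in~\eqref{eq:transpose} by \(e^*x,g^*u,fz,hy\). For~\ref{it:adjoint}, take the complex conjugate of~\eqref{eq:transpose} and use \(Q^{-1}y\) and \(Qu\) as the new \(u\) and~\(y\). In the last two cases, a slice by a product functional is a product of slices. So~\ref{it:first} follows from~\eqref{eq:transpose_2}, because transposition reverses products and \(\Dom(Q^{\pm1})\odot\Dom(Q'^{\,\pm1})\) is a core for \((Q\otimes Q')^{\pm1}\). Finally, \ref{it:second} follows from~\eqref{eq:transpose_1}, because \(mQ\subseteq Qm'\) and \(nQ\subseteq Qn'\) imply \(mnQ\subseteq Qm'n'\).
\end{proof}

The identity operator has the \(Q\)-transpose~\(1\) for every~\(Q\). Hence rule~\ref{it:first} allows us to insert legs on which an operator acts trivially. The same rule is implicit in Roy's proof of modularity.

A representation \(\pi\) of~\(A\) on~\(\Li\) has a conjugate representation \(\bar\pi(a)\defeq\pi(R_A(a))^\tr\) on~\(\overline\Li\). We abbreviate \((\pi\otimes\Id)\hW^A\) to \(\hW^A_{\pi2}\), and change the index~\(2\) when the last factor sits in another leg. The following is a form of \cite[Theorem~1.6]{Wo}.

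\begin{lemma}
\label{lem:conjugate}
The \(Q_A\)-transpose of \(\hW^A_{\pi2}\) is \((\hW^A_{\bar\pi2})^*\).
\end{lemma}

\begin{proof}
By Theorem~\ref{the:SW}\ref{it:antipode} and Proposition~\ref{pro:invariance}, the \(Q_A\)-transpose of \(\hW^A\) is the adjoint of \((\tr\otimes R_{\hat A})\hW^A=(\tr R_A\otimes\Id)\hW^A\). By~\eqref{eq:transpose_2}, this means that
\[
 (\Id\otimes\omega_{u,y})\hW^A
 =R_A\bigl((\Id\otimes\omega_{Q_Au,Q_A^{-1}y})(\hW^A)^*\bigr)
 \qquad\text{in }A.
\]
Apply \(\pi\), transpose, and use~\eqref{eq:transpose_2} again.
\end{proof}

\subsection{Cancelling the defect}

\begin{theorem}
\label{the:correction}
Let \(Q\) be strictly positive on~\(\Li\), and let \(T,\Omega\) be unitaries on \(\Li\otimes\Li\) that commute with \(Q\otimes Q\). Assume that \(T\) has a unitary \(Q\)-transpose~\(\tT\) and that
\begin{equation}
 \label{eq:twisted}
 T_{23}T_{12}T_{23}^*=T_{12}T_{13}\Omega_{23}^*.
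\end{equation}
Then \(X\defeq T_{24}\tT^*_{14}\) is a modular multiplicative unitary on \((\overline\Li\otimes\Li)\otimes(\overline\Li\otimes\Li)\).
\end{theorem}

\begin{proof}
Take the \((Q\otimes Q)\)-transposes of both sides of~\eqref{eq:twisted}. Rules \ref{it:outer} and~\ref{it:first} of Lemma~\ref{lem:rules} give \(T_{23}\tT_{12}T_{23}^*=\tT_{13}\tT_{12}\Omega_{23}^*\), that is,
\begin{equation}
 \label{eq:twisted_transposed}
 T_{23}\tT^*_{12}T_{23}^*=\Omega_{23}\tT^*_{12}\tT^*_{13}.
\end{equation}
The factor \(\tT^*_{36}\) of \(X_{[23]}=T_{46}\tT^*_{36}\) commutes with \(X_{[12]}=T_{24}\tT^*_{14}\). Therefore \eqref{eq:twisted} and~\eqref{eq:twisted_transposed} yield
\begin{align*}
 X_{[23]}X_{[12]}X_{[23]}^*
 &=(T_{46}T_{24}T_{46}^*)(T_{46}\tT^*_{14}T_{46}^*)\\
 &=T_{24}T_{26}\,\Omega_{46}^*\Omega_{46}\,\tT^*_{14}\tT^*_{16}
 =X_{[12]}X_{[13]}.
\end{align*}

By rules \ref{it:adjoint}--\ref{it:second}, \(X\) has the unitary \((1\otimes Q)\)-transpose \(\tT_{24}T_{14}^*\). Rule~\ref{it:outer}, applied to \(T=(Q^{\ima t}\otimes Q^{\ima t})T(Q^{-\ima t}\otimes Q^{-\ima t})\), shows that \(\tT\) commutes with \((Q^\tr)^{-1}\otimes Q\). Hence both factors of~\(X\) commute with \(\bigl((Q^\tr)^{-1}\otimes Q\bigr)\otimes(1\otimes Q)\), and \(X\) is modular.
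\end{proof}

\section{The generalised codouble and its dual}
\label{sec:double}

Fix \(\Cst\)-quantum groups \(\mathbb G=(A,\Delta_A)\), \(\mathbb H=(B,\Delta_B)\) and a bicharacter \(V\in\U(\hat A\otimes\hat B)\), represented on \(\Hi\) and~\(\Ki\) as in Section~\ref{sec:prelim}. Put \(\Li\defeq\Ki\otimes\Hi\) and \(\Hi_\D\defeq\overline\Li\otimes\Li\). The \emph{generalised quantum codouble} is \(\hD\defeq\hat B\otimes\hat A\subseteq\Bound(\Li)\) with the morphism
\[
 \hat\Delta_\D(\hat b\otimes\hat a)\defeq
 V_{23}\,\hat\Delta_B(\hat b)_{13}\,\hat\Delta_A(\hat a)_{24}\,V_{23}^*.
\]
Represent \(A\) and~\(B\) on~\(\Li\) by \(\alpha(a)\defeq1\otimes a\) and \(\beta(b)\defeq V_{21}^*(b\otimes1)V_{21}\), and on~\(\Hi_\D\) by
\[
 \rho\defeq(\bar\alpha\otimes\alpha)\Delta_A,\qquad
 \theta\defeq(\bar\beta\otimes\beta)\Delta_B.
\]
The \emph{generalised Drinfeld double} is \(\D\defeq\rho(A)\cdot\theta(B)\) with
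\begin{equation}
 \label{eq:comult_double}
 \Delta_\D\bigl(\rho(a)\theta(b)\bigr)\defeq
 (\rho\otimes\rho)\Delta_A(a)\,(\theta\otimes\theta)\Delta_B(b).
\end{equation}
Finally, let
\[
 \hW^\D\defeq\hW^B_{\theta2}\hW^A_{\rho3}\in\U(\Comp(\Hi_\D)\otimes\hat B\otimes\hat A),
\]
and let \(\WD\) be the unitary on \(\Hi_\D\otimes\Hi_\D\) obtained by representing \(\hD\) on~\(\Hi_\D\) through \(c\mapsto1\otimes c\). These are the objects of \cite[Sections 4 and~5]{Roy}. There \(\beta\) is described through the right quantum group homomorphism of the dual bicharacter \(V_{21}^*\), which is the map written above.

\begin{theorem}[Roy]
\label{the:main}
The operator \(\WD\) is a modular multiplicative unitary, and the following hold.
\begin{enumerate}
\item\label{it:codouble} \((\hD,\hat\Delta_\D)\) is a \(\Cst\)-quantum group generated by \(\WD\).
\item\label{it:double} \(\D\) is a \(\Cst\)-algebra, \eqref{eq:comult_double} defines a morphism from \(\D\) to \(\D\otimes\D\), and \((\D,\Delta_\D)\) is the dual of \((\hD,\hat\Delta_\D)\).
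\item\label{it:bicharacter} \(\hW^\D\) belongs to \(\U(\D\otimes\hD)\) and is the reduced bicharacter of this pair.
\end{enumerate}
\end{theorem}

We shall apply Theorem~\ref{the:correction} with \(Q\defeq Q_B\otimes Q_A\) and the unitaries
\[
 \Omega\defeq V_{23},\qquad T\defeq V_{23}\hW^B_{13}\hW^A_{24}
 \qquad\text{on }\Li\otimes\Li=\Ki\otimes\Hi\otimes\Ki\otimes\Hi.
\]
Both commute with \(Q\otimes Q\), since each of the three factors of~\(T\) does. By the definition of \(\hat\Delta_\D\),
\begin{equation}
 \label{eq:implement}
 \hat\Delta_\D(c)=T(c\otimes1)T^*\qquad\text{for }c\in\hD.
\end{equation}

\begin{proposition}
\label{pro:T}
The unitary \(T\) has the following properties.
\begin{enumerate}
\item\label{it:T_pentagon} \(T_{[23]}T_{[12]}T_{[23]}^*=T_{[12]}T_{[13]}\Omega_{[23]}^*\).
\item\label{it:T_transpose} \(T=\hW^B_{\beta2}\hW^A_{\alpha3}\) on \(\Li\otimes\Ki\otimes\Hi\), and \(T\) has a unitary \(Q\)-transpose, given by \(\tT^*=\hW^B_{\bar\beta2}\hW^A_{\bar\alpha3}\in\U(\Comp(\overline\Li)\otimes\hD)\).
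\item\label{it:T_slices} \(\Sl(T)=\hD\).
\end{enumerate}
\end{proposition}

\begin{proof}
\ref{it:T_pentagon} We have \(T_{[23]}=V_{45}\hW^B_{35}\hW^A_{46}\), and
\begin{align*}
 T_{[23]}T_{[12]}T_{[23]}^*
 &=V_{45}\,(V_{23}V_{25})\,(\hW^B_{13}\hW^B_{15})\,(\hW^A_{24}\hW^A_{26})\,V_{45}^*\\
 &=V_{23}\hW^B_{13}\,(V_{45}V_{25}\hW^A_{24})\,\hW^B_{15}\hW^A_{26}\,V_{45}^*\\
 &=(V_{23}\hW^B_{13}\hW^A_{24})\,(V_{25}\hW^B_{15}\hW^A_{26})\,V_{45}^*.
\end{align*}
The first step is~\eqref{eq:V_B} together with the pentagon equations for \(\hW^A\) and \(\hW^B\). The second step only moves operators with disjoint legs past each other. The third step is~\eqref{eq:V_A} on the legs \(2,4,5\).

\ref{it:T_transpose} Equation~\eqref{eq:V_B} on the legs \(2,1,3\) gives \(V_{23}\hW^B_{13}=V_{21}^*\hW^B_{13}V_{21}=(\beta\otimes\Id)\hW^B\). This proves the formula for~\(T\). The formula for \(\tT\) now follows from Lemma~\ref{lem:conjugate} and Lemma~\ref{lem:rules}\ref{it:first}.

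\ref{it:T_slices} Equation~\eqref{eq:V_A} on the legs \(2,4,3\) gives \(V_{43}T=\hW^A_{24}V_{23}\hW^B_{13}\). Slice the first two legs. By~\eqref{eq:slice_product}, and then~\eqref{eq:slice_absorb} with \(C=\hat B\otimes1\),
\[
 V_{21}\,\Sl(T)
 =\Sl(\hW^A_{24}V_{23})\cdot(\hat B\otimes1)
 =(1\otimes\hat A)\cdot(\hat B\otimes1)=\hD,
\]
where the second \(\Sl\) slices leg~\(2\). Since \(V_{21}\in\U(\hD)\), we get \(\Sl(T)=\hD\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
On \(\overline\Li\otimes\Li\otimes\Ki\otimes\Hi\), Proposition~\ref{pro:T}\ref{it:T_transpose} gives
\[
 T_{234}\tT^*_{134}
 =\hW^B_{\beta3}\hW^A_{\alpha4}\hW^B_{\bar\beta3}\hW^A_{\bar\alpha4}
 =(\hW^B_{\beta3}\hW^B_{\bar\beta3})(\hW^A_{\alpha4}\hW^A_{\bar\alpha4})
 =\hW^\D.
\]
Here the two middle factors commute because their legs are disjoint, and the last step is~\eqref{eq:characters} for the duals of \(\mathbb G\) and~\(\mathbb H\). Thus \(\WD=T_{24}\tT^*_{14}\) on \(\overline\Li\otimes\Li\otimes\overline\Li\otimes\Li\). By Proposition~\ref{pro:T} and Theorem~\ref{the:correction}, this is a modular multiplicative unitary.

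Equations~\eqref{eq:slice_product}, \eqref{eq:slice_absorb} and Proposition~\ref{pro:T} show that
\[
 \Sl(\WD)=1\otimes\bigl(\Sl(T)\cdot\Sl(\tT^*)\bigr)
 =1\otimes\bigl(\hD\cdot\Sl(\tT^*)\bigr)=1\otimes\hD.
\]
For \(c\in\hD\), the operator \(c_2\) commutes with \(\tT^*_{14}\). So~\eqref{eq:implement} gives
\[
 \WD c_2(\WD)^*=T_{24}c_2T_{24}^*=\hat\Delta_\D(c)_{24}.
\]
This proves~\ref{it:codouble}.

It remains to identify the dual and the reduced bicharacter that Theorem~\ref{the:SW} provides. For \(\mu\in\Bound(\Ki)_*\) and \(\nu\in\Bound(\Hi)_*\), put \(b\defeq(\Id\otimes\mu)\hW^B\) and \(a\defeq(\Id\otimes\nu)\hW^A\). Such elements are dense in \(B\) and~\(A\), and
\[
 (\Id\otimes\mu\otimes\nu)\hW^\D=\theta(b)\rho(a).
\]
Hence the \(\Cst\)-algebra of the dual is \(\theta(B)\cdot\rho(A)\). Being self-adjoint, it equals~\(\D\). In particular, \(\rho\) and \(\theta\) are morphisms to~\(\D\), and~\ref{it:bicharacter} holds.

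Let \(\Delta\) be the comultiplication of the dual. Writing \(\rho_i\), \(\theta_i\) for \(\rho\), \(\theta\) acting in leg~\(i\), we obtain from~\eqref{eq:characters} that
\begin{align*}
 (\Delta\otimes\Id)\hW^\D
 &=\hW^\D_{234}\hW^\D_{134}
 =(\hW^B_{\theta_23}\hW^B_{\theta_13})(\hW^A_{\rho_24}\hW^A_{\rho_14})\\
 &=\Bigl(\bigl((\theta\otimes\theta)\Delta_B\otimes\Id\bigr)\hW^B\Bigr)_{123}
   \Bigl(\bigl((\rho\otimes\rho)\Delta_A\otimes\Id\bigr)\hW^A\Bigr)_{124}.
\end{align*}
Slicing the last two legs by \(\mu\otimes\nu\) gives
\[
 \Delta\bigl(\theta(b)\rho(a)\bigr)
 =(\theta\otimes\theta)\Delta_B(b)\,(\rho\otimes\rho)\Delta_A(a).
\]
By continuity this holds for all \(a\in A\) and \(b\in B\). Taking adjoints, we see that the morphism \(\Delta\) is given by~\eqref{eq:comult_double}. This proves~\ref{it:double}.
\end{proof}

The commutation relation from which~\cite{Roy} starts is now a consequence.

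\begin{corollary}
The representations \(\rho\) and \(\theta\) form a \(V\)-Drinfeld pair, that is,
\[
 V_{12}W^A_{1\rho}W^B_{2\theta}=W^B_{2\theta}W^A_{1\rho}V_{12}
 \qquad\text{in }\U(\hat A\otimes\hat B\otimes\D).
\]
\end{corollary}

\begin{proof}
The first identity in~\eqref{eq:characters} for the codouble reads
\[
 V_{34}\hW^B_{\theta2}\hW^B_{\theta4}\hW^A_{\rho3}\hW^A_{\rho5}V_{34}^*
 =\hW^B_{\theta2}\hW^A_{\rho3}\hW^B_{\theta4}\hW^A_{\rho5}.
\]
The factors \(\hW^B_{\theta2}\) and \(\hW^A_{\rho5}\) commute with \(V_{34}\) and cancel, leaving \(V_{34}\hW^B_{\theta4}\hW^A_{\rho3}=\hW^A_{\rho3}\hW^B_{\theta4}V_{34}\). Now substitute \(\hW=W_{21}^*\) and rearrange.
\end{proof}

\begin{remark}
Coassociativity and the cancellation laws for \(\hat\Delta_\D\) and \(\Delta_\D\) follow from Theorems \ref{the:main} and~\ref{the:SW}. The codouble is defined in terms of \((\mathbb G,\mathbb H,V)\) alone. By \cite[Theorem~5]{SW2}, the double and the reduced bicharacter are therefore independent, up to isomorphism, of the manageable unitaries chosen for \(\mathbb G\) and~\(\mathbb H\).
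\end{remark}

\end{document}
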